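\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[british]{babel}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\rems}{\noindent \textbf{Remarks. }}
\newcommand{\proof}{\noindent \textbf{Proof. }}

\def\Exp{{\mathbb{E}}}
\def\Pr{{\mathbb{P}}}
\def\Var{{\mathbb{V}\mathrm{ar}}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\LL{\mathcal{L}}
\def\JJ{\mathcal{J}}
\def\NN{\mathcal{N}}
\def\re{{\rm e}}
\def\eps{{\varepsilon}}

\title{Infinite-volume and central limit theorems for minimal directed
spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Each site of a graph discharges through one outgoing channel, each directed
channel has an independent random cost, and all water must reach the boundary.
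The cheapest such network is the minimal directed spanning tree, or minimal
spanning arborescence. If uphill channels are forbidden, it is given by a local
rule. If they are allowed, it solves a global problem that lacks the
monotonicity of the undirected minimal spanning tree, and its infinite-volume
limit has been known to exist only on certain trees. For exponential costs we
prove that the limit exists almost surely on $\Z^d$ for every $d \geq 2$, with
arbitrary direction-dependent rates, and on every transient graph. On
non-amenable Cayley graphs we prove the same for all atomless integrable costs.
We also prove a central limit theorem for the total cost in a cube of $\Z^d$,
$d \geq 2$, for arbitrary costs of finite variance. Both lattice results fail
when $d=1$. The proofs use the hierarchy of `lakes' formed by the Chu--Liu and
Edmonds algorithm, whose depths we bound by the square root of an effective
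resistance.
\end{abstract}

\section{Introduction}

We study a model of optimal drainage in which water may be made to run uphill.
Informally, a region contains a collection of sites. Each site must discharge
through exactly one channel to a neighbouring site, in such a way that all
water eventually leaves the region. Every possible channel has a random cost,
and the two directions between a pair of sites are priced separately. Gravity,
if present, makes one direction cheaper on average but does not rule out the
other. We ask whether the cheapest network settles down locally as the region
grows, and how its cost fluctuates.

In mathematical terms, take a graph whose edges are present in both
orientations, with a cost $w(x,y)$ for each directed edge $(x,y)$. Given a
finite set $\Lambda$ of sites, choose one outgoing edge at every site of
$\Lambda$ without forming a directed cycle. The cheapest choice is the {\em
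minimal directed spanning tree} (MDST) on $\Lambda$, also called the wired
minimal spanning arborescence.

Two special cases are well understood. In the first, only edges that descend in
some partial order are allowed. Cycles are then impossible, and each site takes
its cheapest edge. This is the setting of the MDST of Bhatt and Roy \cite{br}
and of the drainage networks of Penrose and Wade \cite{pw06,pw}, who found
Gaussian and non-Gaussian limits for the total length; see \cite{gtw} for recent
work on directional nearest-neighbour graphs. Infinite networks defined by such
local rules are studied in \cite{grs,gs}. In the second case the costs are
symmetric, and the MDST is the wired minimal spanning tree. This is given by a
greedy algorithm and is monotone in $\Lambda$, so that an infinite-volume limit
exists on every graph \cite{alex,lps}. Central limit theorems for the minimal
spanning tree are proved in \cite{kl,cs}.

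The subject of this paper is the general case, which has neither
simplification. Locally cheapest edges form cycles, the cheapest ways out of
these form larger cycles, and so on. Moving the boundary can redirect an edge
far away from it, and can do so repeatedly. Ray and Sen \cite{rs} began the
study of the infinite-volume limit for independent costs. They proved that it
exists on a large class of transient trees. They also proved one-endedness on
non-amenable unimodular graphs, under a further hypothesis which implies
existence. As far as we know, existence has remained open on $\Z^d$ for every
$d \geq 2$, and there is no central limit theorem for the total cost.

Our main result, Theorem \ref{limit}, gives the infinite-volume limit for
exponential costs on $\Z^d$ for all $d \geq 2$ and on all transient graphs, and
for general costs on non-amenable Cayley graphs. Our second result, Theorem
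\ref{clt}, is the central limit theorem on $\Z^d$ for all $d \geq 2$, assuming
only a second moment.

Both proofs start from the algorithm of Chu and Liu \cite{cl} and Edmonds
\cite{ed}, and its dual solution \cite{ful}. This writes the total cost as a sum
of {\em depths} of a nested family of sets, which we call {\em lakes}; they are
closely related to the cycles of Freidlin and Wentzell \cite{fw}. The total
depth of the lakes containing a site is the {\em barrier} that separates it from
the boundary. The approach in \cite{rs} is to show that a site lies in only
finitely many lakes. We neither prove nor need this. We show that the limit
exists as soon as barriers are finite, and that on $\Z^d$ it is enough for them
to grow more slowly than the logarithm of the distance (Theorem
\ref{criterion}). We then bound barriers by the square root of an effective
resistance (Theorem \ref{resist}). In the plane this gives the order
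$\sqrt{\log n}$, which is unbounded but small enough.

Several ideas are borrowed. The proof of Theorem \ref{resist} is a
zero-temperature form of the time reversal and change of measure introduced for
random walks in Dirichlet environments by Sabot \cite{sab} and Sabot and
Tournier \cite{st}. The {\em gap} used in Section \ref{slow} is analogous to the
flexibility of Newman and Stein \cite{ns}, and we bound the number of ends of a
tree by the method of Burton and Keane \cite{bk}. The planar case of Theorem
\ref{clt} adapts the argument of Aizenman and Wehr \cite{aw} (see also
\cite{dhp}); boundary comparisons are used by Su \cite{su} to obtain Gaussian
fluctuations in planar Euclidean optimization. That argument does not extend to
$d \geq 3$, where we use instead the independence of disjoint lakes.

\section{Statement of results}
\label{results}

Let $G=(V,E)$ be an infinite, connected, locally finite graph in which every
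edge appears in both orientations. The edge $e=(x,y)$ has {\em tail} $x$ and
{\em head} $y$, and it {\em leaves} a set $S$ if $x \in S$ and $y \notin S$. The
costs $w(e) \geq 0$, $e \in E$, are independent random variables; in particular,
$w(x,y)$ and $w(y,x)$ are independent.

A {\em drainage network} on a finite set $\Lambda \subset V$ consists of one
edge with tail $v$ for each $v \in \Lambda$, and contains no directed cycle.
Write $\LL(\Lambda)$ for the least total cost of such a network, with
$\LL(\emptyset):=0$. If the costs are atomless, the minimizer is almost surely
unique. We denote it by $T_\Lambda$, and its edge at $v$ by $T_\Lambda(v)$.

We say that {\em the infinite-volume limit exists} if, almost surely, for every
$v \in V$ there is a finite set $\Lambda_v$ such that $T_\Lambda(v)$ is the same
for all finite $\Lambda \supseteq \Lambda_v$. Then $T_\Lambda$ converges along
every exhaustion of $V$ to one and the same spanning forest, in which each site
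starts an infinite directed path.

Suppose that $w(e)$ is exponential with rate $c(e)>0$. We call the rates {\em
balanced} if at each site the total incoming rate equals the total outgoing
rate. The {\em associated electrical network} gives the undirected edge
$\{x,y\}$ conductance $\min\{c(x,y),c(y,x)\}^2$. On $\Z^d$ we use
nearest-neighbour edges, and the {\em direction} of $(x,y)$ is $y-x$. Rates that
depend only on direction are balanced.

\begin{theorem}
\label{limit}
The infinite-volume limit exists in each of the following cases.
\begin{itemize}
\item[(i)] $G=\Z^d$ with $d \geq 2$, and the costs are exponential with rates
depending only on direction.
\item[(ii)] The costs are exponential with balanced rates, and the associated
electrical network is transient. In particular, $G$ may be any transient graph
with costs of rate $1$.
\item[(iii)] $G$ is a non-amenable Cayley graph, and the costs have a common
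atomless distribution with finite mean.
\end{itemize}
\end{theorem}
\rems
(a) Part (i) allows gravity of any strength, including none. It is false for
$d=1$. On an interval $\Lambda \subset \Z$, a drainage network sends the sites
up to some watershed $k$ to the left and the others to the right. For
identically distributed costs, the best $k$ minimizes a symmetric random walk
with steps $w(i,i-1)-w(i,i+1)$. Since the walk oscillates, arbitrarily large
intervals have their watershed on either side of the origin.\\
(b) Part (ii) also applies to random sites. Join the points of a Poisson process
in $\R^d$, $d \geq 3$, that are within distance $r$ of each other. Let $(x,y)$
cost $\|x-y\|^\alpha$ times an independent standard exponential variable, where
$\alpha \geq 0$. The rates are symmetric and bounded below, and for large $r$
the infinite component is transient, by comparison with supercritical lattice
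percolation \cite{gkz}.\\
(c) For non-exponential costs on $\Z^d$ we obtain only the sufficient condition
of Theorem \ref{criterion}, and existence remains open. We also do not determine
the number of trees in the limit, or their number of ends.\\

Our second result holds for general costs, which may have atoms. Let
$Q_n := \{1,\ldots,n\}^d$, and let $\NN(0,\sigma^2)$ denote the centred normal
law with variance $\sigma^2$.

\begin{theorem}
\label{clt}
Let $G=\Z^d$ with $d \geq 2$. Suppose that the law of $w(e)$ depends only on the
direction of $e$, and has finite, non-zero variance. Then there are constants
$\mu, \sigma \in (0,\infty)$ such that, as $n \to \infty$,
\[ n^{-d}\, \Exp [\LL(Q_n)] \to \mu, \qquad
n^{-d}\, \Var [\LL(Q_n)] \to \sigma^2, \]
and
\[ n^{-d/2} \left( \LL(Q_n) - \Exp [\LL(Q_n)] \right) \tod \NN(0,\sigma^2). \]
\end{theorem}
\rems
(a) Again $d=1$ is different. For identically distributed costs, the watershed
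description and Donsker's theorem give as limit the sum of a normal variable and
an independent positive multiple of $2\min_{0 \leq t \leq 1} B_t - B_1$, where
$B$ is Brownian motion. This law is not normal.\\
(b) The proof does not use stabilization, and so does not depend on the
existence of the infinite-volume limit.\\

In Section \ref{lakes} we define lakes and barriers. Section \ref{reversal}
contains the resistance bound, and Section \ref{slow} shows that slowly growing
barriers force convergence. We prove Theorem \ref{limit} in Section \ref{pflimit}
and Theorem \ref{clt} in Section \ref{pfclt}; the latter uses only Section
\ref{lakes}. Throughout, $C$ denotes a finite positive constant whose value may
change.

\section{Lakes and barriers}
\label{lakes}

The material in this section is essentially classical \cite{cl,ed,ful}; we prove
it in the form that we need. The costs here are deterministic. We allow $G$ to
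be any strongly connected, locally finite directed graph without loops, possibly
finite and possibly with parallel edges, and $\Lambda$ is a finite proper subset
of $V$. Call the costs {\em generic} if they are positive and linearly
independent over the rationals. Independent atomless costs are almost surely
generic.

Fix generic costs and $\Lambda$. We build a family of subsets of $\Lambda$,
called {\em lakes}, starting from the partition of $\Lambda$ into singletons,
each of which is a lake. When a lake $S$ is created, its {\em depth} is defined
by
\begin{equation}
\label{depth}
h_S := \min_{e=(x,y):\, x \in S,\, y \notin S}
\Big( w(e) - \sum_{S' \subsetneq S:\, x \in S'} h_{S'} \Big),
\end{equation}
where the sum is over lakes. The minimizing edge $e_S$ is the {\em outlet} of
$S$, and $t_S$ denotes its tail. Suppose that the current partition has members
$S_1, \ldots, S_k$ such that the head of $e_{S_i}$ lies in $S_{i+1}$ for each
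$i$, with indices modulo $k$. Then we replace them by their union, which is a
new lake, the {\em parent} of its {\em children} $S_1,\ldots,S_k$. We stop when
there is no such cycle. Lakes are connected, and any two are disjoint or nested.

The sum in (\ref{depth}) is an integer combination of costs of edges inside $S$,
so the minimizer is unique. An edge leaving a non-singleton lake $S$ also leaves
one of its children, and is not the outlet of that child; hence $h_S>0$.
Applying (\ref{depth}) to the largest lake that an edge leaves, we get
\begin{equation}
\label{dual}
\sum_{S:\, e \textrm{ leaves } S} h_S \leq w(e).
\end{equation}
The parent of $S$, if there is one, contains the head of $e_S$. So $S$ is the
largest lake left by $e_S$. Thus distinct lakes have distinct outlets, and
(\ref{dual}) is an equality for every outlet.

The {\em junction tree} $\JJ_S$ of a lake $S$ has as its {\em nodes} the sites
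of $S$ and the non-singleton lakes contained in $S$. For each lake
$S' \subsetneq S$ it has a {\em link}, labelled $e_{S'}$, joining $t_{S'}$ to
the parent of $S'$. If $S$ has children $S_1,\ldots,S_k$, then $\JJ_S$ consists
of $\JJ_{S_1},\ldots,\JJ_{S_k}$ joined by a star with centre $S$, so it is
indeed a tree.

For $t \in S$, give each site of $S \setminus \{t\}$ the edge that labels the
first link on its path to $t$ in $\JJ_S$, and call the resulting set of edges
$T_{S,t}$. If $t \in S_1$, say, then $T_{S,t}$ consists of $T_{S_1,t}$ together
with $T_{S_i,t_{S_i}}$ and $e_{S_i}$ for $2 \leq i \leq k$. By induction,
$T_{S,t}$ carries every site of $S$ to $t$. Moreover, exactly one of its edges
leaves a lake $S' \subseteq S$ if $t \notin S'$, and none does if $t \in S'$.

\begin{lemma}
\label{edmonds}
For every $A \subseteq \Lambda$, the network $T_A$ is the union of $T_{S,t_S}$
and $\{e_S\}$ over the maximal lakes $S$ contained in $A$, and
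\begin{equation}
\label{total}
\LL(A) = \sum_{S \subseteq A} h_S .
\end{equation}
\end{lemma}
\proof
We first check that the stated union has no cycle. Otherwise the outlets of some
maximal lakes $S_1,\ldots,S_k$ in $A$ form a cycle. They cannot all belong to
the final partition, so consider the first merger in which one of them, say
$S_1$, is a child. The next lake in that merger meets $S_2$. It does not
strictly contain $S_2$, which has not yet been merged. Nor is it a proper subset
of $S_2$, since then the new lake and $S_2$ could not both be formed. So it
equals $S_2$. Continuing round the cycle, we find that
$S_1 \cup \cdots \cup S_k$ is a lake, contrary to maximality.

The union is therefore a drainage network on $A$. It consists of outlets of
lakes contained in $A$, it leaves each such lake exactly once, and it leaves no
other lake. By equality in (\ref{dual}), its cost is the right side of
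(\ref{total}). Any drainage network on $A$ leaves each subset of $A$ at least
once, so by (\ref{dual}) it costs at least this much. $\square$\\

Put $h_S:=0$ if $S$ is not a lake. M\"obius inversion of (\ref{total}) gives
\begin{equation}
\label{mobius}
h_S = \sum_{A \subseteq S} (-1)^{|S \setminus A|} \LL(A).
\end{equation}
Hence lakes, depths and outlets depend neither on $\Lambda$ nor on the order of
the mergers, and $h_S$ {\em is a function only of the costs of edges with tail
in $S$}. For arbitrary non-negative costs we take (\ref{mobius}) as the
definition of $h_S$, and call $S$ a lake if $h_S>0$. Since $h_S$ is continuous
in the costs, it remains true that $h_S \geq 0$, that lakes are connected and
pairwise disjoint or nested, and that (\ref{dual}) and (\ref{total}) hold.

If $G$ is finite and the costs are generic, we can also run the procedure on the
whole of $V$. Merging then continues until $V$ itself is formed, and we give $V$
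no depth or outlet. The proof of Lemma \ref{edmonds} applies to all proper
subsets $A$, so the other lakes and their depths are those defined above.

Finally we define the {\em barriers}
\[ g_\Lambda(v) := \sum_{S \subseteq \Lambda:\, v \in S} h_S, \qquad
g(v) := \sum_{S:\, v \in S} h_S, \qquad
b(x,y) := \sum_{S:\, x \in S,\, y \notin S} h_S . \]
By (\ref{total}), $g_\Lambda(v) = \LL(\Lambda)-\LL(\Lambda \setminus \{v\})$. As
$\Lambda$ increases to $V$, this increases to $g(v) \in [0,\infty]$. By
(\ref{dual}),
\begin{equation}
\label{path}
b(x,y) \leq \textrm{the cost of any directed path from $x$ to $y$}.
\end{equation}

\section{Reversal and effective resistance}
\label{reversal}

In this section the costs are exponential with balanced rates. For finite
$\Lambda$ and $v \in \Lambda$, let $\rho(v,\Lambda)$ be the effective resistance
between $v$ and $V \setminus \Lambda$ in the associated electrical network. We
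refer to Chapter 2 of \cite{lp} for standard facts about electrical networks.

\begin{theorem}
\label{resist}
For every finite $\Lambda$, every $v \in \Lambda$ and every $t \geq 0$,
\[ \Pr ( g_\Lambda(v) > t ) \leq \frac{2}{\sqrt{3}}
\exp \bigg( - \frac{t}{4 \sqrt{\rho(v,\Lambda)}} \bigg). \]
In particular, $\Exp [ g_\Lambda(v) ] \leq 5 \sqrt{\rho(v,\Lambda)}$.
\end{theorem}

The proof uses the following symmetry.

\begin{lemma}
\label{reverse}
Let $G$ be a finite graph as in Section \ref{lakes}, with independent
exponential costs whose rates are balanced. Reverse every edge, keeping its
rate. Then the law of the family $(h_S)_{S \subsetneq V}$ is unchanged.
\end{lemma}
\proof
A {\em scheme} consists of the following data: a family of non-empty subsets of
$V$, pairwise disjoint or nested, that includes $V$ and the singletons; and, for
each non-singleton member, a cyclic order of its maximal proper submembers, with
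a chosen edge from each to the next. Generic costs determine a scheme, namely
the lakes and their outlets.

Fix a scheme. Let $e_S$ be the edge chosen for its member $S \neq V$, and let
$O$ be the set of these edges. Given positive numbers $h_S$ for the members
$S \neq V$, and $r_e$ for $e \notin O$, put $r_e:=0$ for $e \in O$ and
\begin{equation}
\label{param}
w(e) := r_e + \sum_{S:\, e \textrm{ leaves } S} h_S .
\end{equation}
By (\ref{dual}), all generic costs with the given scheme have this form.
Conversely, if generic costs have this form, induction on $S$ shows that the
bracket in (\ref{depth}) equals $h_S$ for $e=e_S$, and is larger for every other
edge leaving $S$. So these costs produce the given scheme, with depths $h_S$.

Since $w(e_S)$ is $h_S$ plus depths of smaller members, the linear map
$(h,r) \mapsto w$ is triangular with unit diagonal. Write $c(S)$ for the total
rate of the edges leaving $S$. The joint density of the scheme, $h$ and $r$ is
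therefore
\[ \Big( \prod_{e} c(e) \Big)
\exp \Big( - \sum_{S \neq V} c(S) h_S - \sum_{e \notin O} c(e) r_e \Big). \]
Reversing all edges and cyclic orders is a bijection from the schemes of $G$ to
those of the reversed graph. It preserves the family of subsets, and sends $O$
to the set of reversed edges of $O$. As the rates are balanced, $c(S)$ is also
the total rate of the edges entering $S$. Hence the density is preserved.
$\square$\\

\noindent {\bf Proof of Theorem \ref{resist}.}
Identify all sites outside $\Lambda$ to a single site $z$, and discard loops.
The resulting graph is finite and strongly connected, its rates are balanced,
and $g_\Lambda(v)=b(v,z)$. Write $\rho := \rho(v,\Lambda)$. Consider the unit
electrical current from $v$ to $z$, and let $\theta(e)$ be the positive part of
the current along $e$. Then $\theta$ has net outflow $1$ at $v$, $-1$ at $z$ and
$0$ elsewhere. The current has energy $\rho$, so
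$\sum_e \theta(e)^2/c(e)^2 \leq \rho$.

Put $s := 1/(2\sqrt{\rho})$. Let $\Pr'$ be the law obtained by changing the
rates to $c(e)+s\theta(e)$ and adding a new edge from $z$ to $v$ with rate $s$.
The new rates are balanced. In the reversed graph the new edge runs from $v$ to
$z$, so there $b(v,z)$ is at most its cost, by (\ref{path}). Lemma \ref{reverse}
now gives
\[ \Pr' ( g_\Lambda(v) > t ) \leq \re^{-st}. \]

The variable $g_\Lambda(v)$ depends only on the costs of the original edges. For
these costs, direct integration gives
\[ \Exp' \bigg[ \Big( \frac{{\rm d} \Pr}{{\rm d} \Pr'} \Big)^2 \bigg]
= \prod_e \Big( 1 - \frac{s^2 \theta(e)^2}{c(e)^2} \Big)^{-1}
\leq \frac{1}{1-s^2\rho} = \frac{4}{3}. \]
The Cauchy--Schwarz inequality yields the tail bound. Integrating over $t$ gives
the bound on the mean, since $8/\sqrt{3} < 5$. $\square$

\section{Convergence when barriers grow slowly}
\label{slow}

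In this section the costs are independent and atomless, but need not be
exponential.

\subsection{Finite barriers}

Let $v \in \Lambda$ and let $e$ be an edge with tail $v$. Define $g_\Lambda(e)$
to be the least cost of a drainage network on $\Lambda$ that uses $e$, minus
$\LL(\Lambda \setminus \{v\})$; it is infinite if there is no such network. Then
$g_\Lambda(v) = \min_e g_\Lambda(e)$, and the minimum is attained at
$T_\Lambda(v)$. The {\em gap} $\varphi_\Lambda(v)$ is the second smallest of the
numbers $g_\Lambda(e)$ minus the smallest; it is infinite if only one of them is
finite. Put
\[ \omega_v(\delta) := \sum_{e \textrm{ with tail } v} \ \sup_{t \in \R}
\Pr ( | w(e) - t | \leq \delta ). \]
Since the costs are atomless, $\omega_v(\delta) \to 0$ as $\delta \downarrow 0$.

\begin{lemma}
\label{gap}
Let $\Lambda$ be a fixed finite set containing $v$.
\begin{itemize}
\item[(i)] For every $\delta>0$,
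$\Pr ( \varphi_\Lambda(v) \leq \delta ) \leq \omega_v(\delta)$.
\item[(ii)] If $\Lambda_1$ and $\Lambda_2$ are finite sets containing $\Lambda$,
and $T_{\Lambda_1}(v) \neq T_{\Lambda_2}(v)$, then
\[ \varphi_\Lambda(v) \leq \max \{ g_{\Lambda_1}(v), g_{\Lambda_2}(v) \}
- g_\Lambda(v). \]
\end{itemize}
\end{lemma}
\proof
If $\varphi_\Lambda(v) \leq \delta$, then for some $e$ the number $g_\Lambda(e)$
is within $\delta$ of $\min_{e' \neq e} g_\Lambda(e')$. Neither this minimum nor
$g_\Lambda(e)-w(e)$ depends on $w(e)$. Conditioning on the other costs gives (i).

For (ii), we first note that $g_\Lambda(e)$ is non-decreasing in $\Lambda$.
Indeed, $g_\Lambda(v)$ is non-decreasing in $\Lambda$ whatever the costs, and it
tends to $g_\Lambda(e)$ when the costs of the other edges with tail $v$ tend to
infinity. Hence the two distinct edges $e_i := T_{\Lambda_i}(v)$ satisfy
$g_\Lambda(e_i) \leq g_{\Lambda_i}(e_i) = g_{\Lambda_i}(v)$, which gives (ii).
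$\square$

\begin{lemma}
\label{finite}
Almost surely on the event $\{ g(v)<\infty \}$, the edge $T_\Lambda(v)$ is the
same for all sufficiently large finite $\Lambda$.
\end{lemma}
\proof
If the conclusion fails, Lemma \ref{gap}(ii) shows that
$\varphi_\Lambda(v) \leq g(v)-g_\Lambda(v)$ for every finite $\Lambda$ containing
$v$. So the probability that it fails while $g(v)<\infty$ is at most
\[ \omega_v(\delta) + \Pr ( \delta < g(v) - g_\Lambda(v) < \infty ). \]
Let $\Lambda$ increase to $V$, and then let $\delta \downarrow 0$. $\square$

\subsection{Sub-logarithmic barriers}

For the rest of this section, $G=\Z^d$ and the law of $w(e)$ depends only on the
direction of $e$. Then $\omega := \omega_v$ does not depend on $v$.

\begin{theorem}
\label{criterion}
If $\max_{x,y \in Q_n} \Exp [ b(x,y) ] = o(\log n)$ as $n \to \infty$, then the
infinite-volume limit exists.
\end{theorem}

The idea is that, if the limit fails to exist, a positive density of sites lie
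along a line in the junction tree and can drain towards either end of it. By
Lemma \ref{gap}, the barriers in the two directions are rarely close. This
forces the barriers to increase by a fixed amount at every scale.

Let $\Omega_\infty := \{ g(0) = \infty \}$. We have $g(x) \leq g(y)+b(x,y)$, and
$b(x,y)$ is finite by (\ref{path}). So $g$ is infinite everywhere on
$\Omega_\infty$ and finite everywhere off it. By Lemma \ref{finite}, we need
only consider $\Omega_\infty$. On this event the lakes containing $x$ have
infinite total depth, while those among them that omit $y$ have finite total
depth. It follows that every finite set is contained in a lake.

The union of the trees $\JJ_S$ is then a single locally finite tree $\JJ$, whose
nodes are all the sites and all the non-singleton lakes. Every link joins a site
to a lake. Each site has at most $2d$ links, and these have distinct labels.
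Lemma \ref{edmonds} can be restated as follows:
\begin{equation}
\label{firstlink}
\parbox{0.8\textwidth}{$T_\Lambda(v)$ labels the first link on the path in $\JJ$
from $v$ to the smallest lake that contains $v$ and is not contained in
$\Lambda$.}
\end{equation}

\begin{lemma}
\label{ends}
Almost surely on $\Omega_\infty$, the tree $\JJ$ has one or two ends. If it has
one end, then for each $v$ the edge $T_\Lambda(v)$ is the same for all
sufficiently large finite $\Lambda$.
\end{lemma}
\proof
A {\em branch node} is one whose removal leaves at least three infinite
components. A tree with more than two ends has a branch node. Say that a node is
{\em inside} $Q_n$ if it is a site of $Q_n$ or a lake contained in $Q_n$. If
branch nodes occur with positive probability, then by translation invariance the
expected number inside $Q_n$ is at least a positive multiple of $n^d$ for large
$n$.

On the other hand, a finite tree has no more nodes of degree at least three than
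it has leaves. So the number of branch nodes inside $Q_n$ is at most the number
of links from a node inside $Q_n$ to a node not inside. Each such link joins a
site of $Q_n$ to a lake not contained in $Q_n$. As each site has at most $2d$
links, all to finite lakes, the expected number of these links is $o(n^d)$ by
bounded convergence. This proves the first assertion.

If $\JJ$ has one end, all but finitely many nodes lie in the same component of
$\JJ \setminus \{v\}$. The lake in (\ref{firstlink}) lies in that component for
all large $\Lambda$, which gives the second assertion. $\square$

\begin{lemma}
\label{twoends}
Suppose that with positive probability $\Omega_\infty$ occurs and $\JJ$ has two
ends. Then there is $c_0>0$ such that, for all large $n$,
\[ \sum_{x,y \in Q_n} \Exp [ b(x,y) ] \geq c_0\, n^{2d} \log n . \]
\end{lemma}
\proof
{\em Step 1: competing sinks.}
Fix $\eta \in (0,1)$. For a site $v$ and a finite set $A$, let $F(v,A)$ be the
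event that $\Omega_\infty$ occurs, $v \notin A$, and there are $a,a' \in A$, in
different components of $\JJ \setminus \{v\}$, such that
\[ \max \{ b(v,a), b(v,a') \} \leq \min_{x \in A} b(v,x) + \eta . \]
We claim that
\begin{equation}
\label{sinks}
\Pr ( F(v,A) ) \leq \omega(\eta).
\end{equation}
Suppose that $F(v,A)$ occurs, and let $B$ be a finite set so large that it
contains a lake containing $A \cup \{v\}$. The lakes containing $v$ are nested,
so $g_{B \setminus A}(v) = \min_{x \in A} b(v,x)$. Also
$g_{B \setminus \{a\}}(v)=b(v,a)$. The smallest lake containing both $v$ and $a$
lies on the path from $v$ to $a$, so by (\ref{firstlink}) the edge
$T_{B \setminus \{a\}}(v)$ labels the first link of this path. The same holds
for $a'$, with a different link. Lemma \ref{gap}(ii) gives
$\varphi_{B \setminus A}(v) \leq \eta$. Now (\ref{sinks}) follows from Lemma
\ref{gap}(i) and Fatou's lemma, as $B$ runs through an exhaustion of $\Z^d$.

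\medskip
{\em Step 2: levels along the spine.}
When $\Omega_\infty$ occurs and $\JJ$ has two ends, call its unique doubly
infinite path the {\em spine}. Let $p>0$ be the probability that there is a
spine and the origin lies on it. Put $N:=n^d$. List the sites of $Q_n$ on the
spine as $v_1,\ldots,v_m$, in their order along it, with $m:=0$ if there is no
spine. Thus $\Exp[m]=pN$.

When there is a spine, choose a lake $S^* \supseteq Q_n$ and define the
symmetric function
\[ \ell(x,y) := - \sum_{S \subseteq S^*:\, x,y \in S} h_S, \qquad x,y \in Q_n. \]
Then $b(x,y)=\ell(x,y)-\ell(x,x)$. Since each $\JJ_S$ is connected, a lake
containing $x$ and $y$ contains every site on the path between them. Hence
\begin{equation}
\label{mono}
\ell(x',y') \leq \ell(x,y) \quad
\textrm{if $x'$ and $y'$ lie on the path in $\JJ$ from $x$ to $y$}.
\end{equation}

Choose $\eta$ so small that $4\eta+\omega(\eta) \leq p/4$, and put
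\[ M := \lceil \eta^{-2} \rceil, \qquad q := \lceil pN/12 \rceil, \qquad
s_k := (2M)^k . \]
Let $J$ be the largest integer with $s_J \leq q$, so that $J$ is of order
$\log n$. Call an index $i$ {\em central} if $3q < i \leq m-3q$. The expected
number of central indices is at least $pN/2-6$.

\medskip
{\em Step 3: few indices are flat.}
Let $0 \leq k<J$ and $s:=s_k$. Call a central index $i$ {\em $k$-flat} if
\[ \max_{\kappa = \pm 1} \ell(v_i,v_{i+\kappa Ms})
\leq \min_{\kappa = \pm 1} \ell(v_i,v_{i+\kappa s}) + \eta . \]
Form a random set $A$ by including each site of $Q_n$ with probability $\eta/s$,
independently of the other sites and of the costs. For central $i$, let $D_i$ be
the set of $x \in Q_n$ such that the path from $v_i$ to $x$ contains neither
$v_{i-s}$ nor $v_{i+s}$. Then $v_i \in D_i$, and each $x$ belongs to at most
$2s$ of the sets $D_i$.

Suppose that $i$ is $k$-flat, that $A \cap D_i = \emptyset$, and that $A$ meets
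both $\{v_{i+1},\ldots,v_{i+Ms}\}$ and $\{v_{i-Ms},\ldots,v_{i-1}\}$. Take $a$
and $a'$ in these two intersections. By (\ref{mono}), both $\ell(v_i,a)$ and
$\ell(v_i,a')$ are at most the maximum in the definition of flatness, while
$\ell(v_i,x)$ is at least the minimum for every $x \in A$. Hence $F(v_i,A)$
occurs. Applying (\ref{sinks}) conditionally on $A$, we see that the expected
number of $k$-flat indices is at most
\[ 2sN \cdot \frac{\eta}{s} + 2N \Big( 1-\frac{\eta}{s} \Big)^{Ms}
+ N \omega(\eta) \leq N (4\eta+\omega(\eta)) \leq \frac{pN}{4}. \]
Let $X_k$ be the number of central indices that are not $k$-flat. For large $n$
we conclude that
\begin{equation}
\label{nonflat}
\Exp [ X_k ] \geq pN/5, \qquad 0 \leq k < J.
\end{equation}

\medskip
{\em Step 4: summing over scales.}
Suppose that $i$ is central and not $k$-flat, and again write $s=s_k$. There are
signs $\kappa,\kappa'$ with
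\[ \ell(v_i,v_{i+\kappa Ms}) > \ell(v_i,v_{i+\kappa' s}) + \eta . \]
Put $j:=i$ if $\kappa'=\kappa$, and $j:=i-\kappa s$ otherwise. In both cases
$2q < j \leq m-2q$ and
$\ell(v_j,v_{j+\kappa s}) = \ell(v_i,v_{i+\kappa' s})$. Also
$\ell(v_j,v_{j+2\kappa Ms}) \geq \ell(v_i,v_{i+\kappa Ms})$, by (\ref{mono}).
Therefore
\[ b(v_j,v_{j+\kappa s_{k+1}}) - b(v_j,v_{j+\kappa s_k}) > \eta . \]
For a given $k$, each pair $(j,\kappa)$ arises from at most two indices $i$. The
difference on the left is non-negative for all pairs with $2q<j \leq m-2q$, by
(\ref{mono}). Summing over $k$ gives
\[ \sum_{2q < j \leq m-2q} \ \sum_{\kappa = \pm 1} b(v_j,v_{j+\kappa s_J})
\geq \frac{\eta}{2} \sum_{k=0}^{J-1} X_k . \]
Finally, $b(v_j,v_{j+\kappa u}) \geq b(v_j,v_{j+\kappa s_J})$ for each of the
$q$ integers $u$ with $q<u \leq 2q$. Hence
\[ \sum_{x,y \in Q_n} b(x,y) \geq \frac{q\eta}{2} \sum_{k=0}^{J-1} X_k . \]
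By (\ref{nonflat}), the right side has mean at least $\eta p^2 N^2 J/120$, which
proves the lemma. $\square$\\

\noindent {\bf Proof of Theorem \ref{criterion}.}
Under the hypothesis, Lemma \ref{twoends} shows that almost surely on
$\Omega_\infty$ the tree $\JJ$ does not have two ends. The result follows from
Lemma \ref{ends} on $\Omega_\infty$, and from Lemma \ref{finite} on its
complement. $\square$

\section{Proof of Theorem \ref{limit}}
\label{pflimit}

We begin with (ii). Transience means that $\sup_\Lambda \rho(v,\Lambda)<\infty$
for each $v$. Theorem \ref{resist} and monotone convergence give
$\Exp[g(v)]<\infty$, and Lemma \ref{finite} applies.

Now consider (i). The conductances are bounded away from zero and infinity. If
$d \geq 3$, the network is transient and we can use (ii). If $d=2$, the
effective resistance between distinct $x,y \in Q_n$ is at most $C \log n$. By
Rayleigh's monotonicity principle, $\rho(x,B \setminus \{y\}) \leq C \log n$ for
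every finite $B$ containing $x$. As $B$ increases to $\Z^2$, the barrier
$g_{B \setminus \{y\}}(x)$ increases to $b(x,y)$. So Theorem \ref{resist} gives
\[ \max_{x,y \in Q_n} \Exp [ b(x,y) ] \leq C \sqrt{\log n}, \]
and Theorem \ref{criterion} applies.

For (iii), let $\partial S$ be the set of edges leaving $S$. Non-amenability
means that $|\partial S| \geq \iota |S|$ for some $\iota>0$ and all finite $S$.
We use the mass-transport principle \cite[Section 8.1]{lp}: in a non-negative
transport on a Cayley graph whose law is invariant under the group, the expected
mass sent by a site equals the expected mass it receives. For each lake $S$ and
each $e \in \partial S$, let the tail of $e$ send mass $h_S/|S|$ to every site
of $S$. By (\ref{dual}), a site $v$ sends at most $\sum_y w(v,y)$, which has
finite mean. It receives
\[ \sum_{S:\, v \in S} h_S \frac{|\partial S|}{|S|} \geq \iota\, g(v). \]
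Hence $\Exp[g(v)]<\infty$, and Lemma \ref{finite} completes the proof. $\square$

\section{Proof of Theorem \ref{clt}}
\label{pfclt}

We assume the hypotheses of Theorem \ref{clt} throughout this section. Let $m$
be a power of $2$, and let $n \geq m$. Place $\lfloor n/m \rfloor^d$ disjoint
translates of $Q_m$ in $Q_n$, and call them {\em blocks}. At most $dmn^{d-1}$
sites of $Q_n$ lie in no block. Define
\[ H := \LL(Q_n) - \sum_{\textrm{blocks } B} \LL(B), \qquad
\eps_m := \limsup_{n \to \infty} \big( n^{-d}\, \Var [H] \big)^{1/2} . \]
The main step is the following.

\begin{lemma}
\label{blocks}
We have $\eps_m \to 0$ as $m \to \infty$ through powers of $2$.
\end{lemma}

We prove this separately for $d \geq 3$ and for $d=2$.

\subsection{Three or more dimensions}

{\bf Proof of Lemma \ref{blocks} for $d \geq 3$.}
For $k \geq 0$, let $\gamma_k(x)$ be the total depth of the lakes that contain
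$x$ and have at most $2^k$ sites. These lakes all lie within the largest of
them. Take a cube of side $\lceil 2^{(k+1)/d} \rceil$ containing $x$. At least
half of its sites $y$ lie outside that largest lake, and for these
$\gamma_k(x) \leq b(x,y)$. For each $y$ in the cube, fix a shortest lattice path
from $x$ to $y$. By (\ref{path}), $\gamma_k(x)$ is at most twice the average
cost of these paths. Minkowski's inequality gives
\begin{equation}
\label{gamma}
\Exp [ \gamma_k(x)^2 ] \leq C\, 2^{2k/d}.
\end{equation}

Let $\mathcal{S}_k$ be the collection of connected sets $S \subseteq Q_n$ that
satisfy $2^{k-1} < |S| \leq 2^k$ and are not contained in a block. By
(\ref{total}),
\[ H = \sum_{k \geq 0} Y_k, \qquad \textrm{where } \
Y_k := \sum_{S \in \mathcal{S}_k} h_S . \]
Let $D_k$ be the union of the sets in $\mathcal{S}_k$. A site of $D_k$ is either
in no block, or within distance $2^k$ of the complement of its block. Hence
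\[ |D_k| \leq C n^d \min \{ 1, \ 2^k/m + m/n \} . \]

If $S$ and $S'$ are disjoint, then $h_S$ and $h_{S'}$ are independent, by
(\ref{mobius}). Otherwise their covariance is at most $\Exp[h_S h_{S'}]$. Two
intersecting lakes in $\mathcal{S}_k$ are nested, so they share more than
$2^{k-1}$ sites. Therefore
\begin{align*}
\Var [Y_k] & \leq 2^{1-k}\, \Exp \sum_{S,S' \in \mathcal{S}_k}
|S \cap S'|\, h_S h_{S'} \\
& \leq 2^{1-k} \sum_{x \in D_k} \Exp [ \gamma_k(x)^2 ]
\leq C |D_k|\, 2^{k((2/d)-1)},
\end{align*}
by (\ref{gamma}). Adding standard deviations, we obtain
\[ \big( n^{-d}\, \Var [H] \big)^{1/2} \leq C \sum_{k \geq 0}
2^{k((1/d)-(1/2))} \min \{ 1, \ 2^k/m + m/n \}^{1/2} . \]
Since $d \geq 3$, dominated convergence shows that the right side tends to zero
as first $n \to \infty$ and then $m \to \infty$. $\square$

\subsection{Two dimensions}

When $d=2$ the preceding series diverges. We use instead the fact that the costs
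in a square can change $H$ only by the order of its perimeter. This is the same
order as a Gaussian fluctuation, and the next lemma exploits the unboundedness
of the latter. For a function $f$ of independent random elements $\xi_i$, write
$\Exp_i f$ for its average over $\xi_i$ alone.

\begin{lemma}
\label{bounded}
For every $\eps>0$ there are a power of two $M \geq 2$ and a constant $C_\eps$
such that every square-integrable, mean-zero function $f$ of $M^2$ independent
random elements satisfies $\Var[f] \leq \eps + C_\eps \Delta(f)$, where
\begin{align*}
\Delta(f) := {} & \Exp [ (|f|-1)_+^2 ]
+ \sum_i \Exp [ (|f-\Exp_i f|-1/M)_+^2 ] \\
& + \Big( \sum_i \Exp [ (f-\Exp_i f)^2 ] - \Var[f] \Big).
\end{align*}
\end{lemma}
\proof
The last term of $\Delta(f)$ is non-negative, by the Efron--Stein inequality. So
we always have $\Var[f] \leq 2+2\Delta(f)$. If the lemma fails for some $\eps$,
then for every $j$ there is a function $f$ with $M=2^j$ and
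$\Var[f] > \eps + j\Delta(f)$. Along this sequence $\Delta(f) \to 0$, and along
a subsequence $\Var[f] \to \tau^2 \in [\eps,2]$.

Put $f_i := \Exp[f \mid \xi_i]$. In the orthogonal (Hoeffding) decomposition of
$f$, a component involving $k$ variables contributes $k-1$ times its variance to
the last term of $\Delta(f)$. Hence $f-\sum_i f_i \to 0$ in $L^2$. Also
$f_i = \Exp[ f-\Exp_i f \mid \xi_i ]$, so Jensen's inequality gives
\[ \sum_i \Exp [ (|f_i|-1/M)_+^2 ] \leq \Delta(f) \to 0 . \]
As $M \to \infty$, this implies Lindeberg's condition for the independent
variables $f_i$. So $f \tod \NN(0,\tau^2)$, which contradicts
$\Exp[(|f|-1)_+^2] \to 0$. $\square$\\

\noindent {\bf Proof of Lemma \ref{blocks} for $d=2$.}
Let $R$ be a square of side $\ell \geq 4$ contained in a block $B$. Let $R'$ be
its interior, so that $R \setminus R'$ is a ring of sites. Let $U_R$ be the
total cost of the edges with tail in the ring, and let $\hat \LL$ be the minimal
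cost when all these edges are made free. For any finite $\Lambda \supseteq R$,
\[ 0 \leq \LL(\Lambda) - \hat \LL(\Lambda) \leq U_R . \]

Given a drainage network on $\Lambda$, follow it from a site of $R$ to the last
site of $R$ that it visits. This site lies in the ring. Keep its edge, direct
the rest of the ring along the ring towards it, and use a cheapest network on
$R'$. The result is a drainage network with the same edges outside $R$, whose
part inside $R$ has the least possible modified cost, namely $\LL(R')$. So
$\hat \LL(\Lambda)-\LL(R')$ does not depend on the costs of edges with tail in
$R$. Taking $\Lambda=Q_n$ and $\Lambda=B$, we find that $H$ is within $U_R$ of a
variable that does not depend on these costs.

Write $\Exp_R$ for the average over the costs of edges with tail in $R$. Then
$|H-\Exp_R H| \leq U_R + \Exp[U_R]$. The mean and variance of $U_R$ are both at
most $C\ell$. So there is a constant $K$, not depending on $\ell$, $m$ or $n$,
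such that
\begin{equation}
\label{surgery}
\Exp [ ( |H-\Exp_R H| - K\ell )_+^2 ] \leq C \ell .
\end{equation}

For a power of two $\ell \in [4,m]$, tile each block by squares $R$ of side
$\ell$. Summing over all these squares, define
\[ I(\ell) := \sum_R \Exp [ (H-\Exp_R H)^2 ], \qquad
Z(\ell) := \sum_R \Exp [ ( |H-\Exp_R H| - K\ell )_+^2 ] . \]
By (\ref{surgery}), $Z(\ell) \leq Cn^2/\ell$ and $I(4) \leq Cn^2$. By the
Efron--Stein inequality, $I(\ell)$ is non-increasing in $\ell$.

Fix $\eps>0$, and take $M$ and $C_\eps$ from Lemma \ref{bounded}. Let
$4M \leq \ell \leq m$. For each square $R$ of side $\ell$, condition on the
costs outside $R$ and apply that lemma to $f=(H-\Exp_R H)/(K\ell)$. The
independent elements are the collections of costs in the $M^2$ subsquares of
side $\ell/M$. Multiplying by $K^2\ell^2$, taking expectations and summing over
$R$, we obtain
\[ I(\ell) \leq \eps K^2 n^2
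+ C_\eps \big( Z(\ell) + Z(\ell/M) + I(\ell/M) - I(\ell) \big) . \]
Average this over $\ell = 4M^j$ for $1 \leq j \leq J$, where $J$ is the largest
integer with $4M^J \leq m$. The terms in $I$ on the right telescope, and the
terms in $Z$ have sum at most $Cn^2$. Hence
\[ I(m) \leq \big( \eps K^2 + C\, C_\eps / J \big) n^2 . \]

Finally, apply the Efron--Stein inequality to the blocks and the remaining
single sites. Making the edges out of a remaining site free changes $H$ by at
most their total cost. Thus $\Var[H] \leq I(m)+Cmn$, and so
$\eps_m^2 \leq \eps K^2 + C\,C_\eps/J$. Let $m \to \infty$, so that
$J \to \infty$, and then let $\eps \downarrow 0$. $\square$

\subsection{Completion of the proof}

Put $\sigma_n^2 := n^{-d}\, \Var[\LL(Q_n)]$. The variables $\LL(B)$ for the
different blocks are independent copies of $\LL(Q_m)$. By the triangle
inequality in $L^2$,
\[ \limsup_{n \to \infty} |\sigma_n-\sigma_m| \leq \eps_m . \]
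Lemma \ref{blocks} now shows that $\sigma_n$ converges to a finite limit
$\sigma$. For fixed $m$, the classical central limit theorem gives
\[ n^{-d/2} \sum_{\textrm{blocks } B} \big( \LL(B)-\Exp[\LL(B)] \big)
\tod \NN(0,\sigma_m^2) . \]
The $L^2$ distance between this variable and
$n^{-d/2}(\LL(Q_n)-\Exp[\LL(Q_n)])$ has upper limit $\eps_m$. Letting
$m \to \infty$, we obtain convergence of the latter to $\NN(0,\sigma^2)$.

Next we show that $\sigma>0$. For $x \in Q_n$, let $W_x$ be the vector of the
$2d$ costs of edges with tail $x$, and write
$\psi_x(W_x) := \Exp[\LL(Q_n) \mid W_x]$. The function $\psi_x$ is
non-decreasing in each coordinate. Every network uses exactly one edge at $x$,
so adding $\delta$ to all coordinates adds $\delta$ to $\psi_x$. Since the costs
are non-degenerate, there are a vector $a$ and a number $\delta>0$ such that
\[ p_1 := \Pr ( W_x \leq a ) > 0, \qquad
p_2 := \Pr ( W_x \geq a + \delta (1,\ldots,1) ) > 0 , \]
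the inequalities being coordinatewise. Hence
$\Var[\psi_x(W_x)] \geq p_1p_2\delta^2$. The centred variables
$\psi_x(W_x)-\Exp[\LL(Q_n)]$ are mutually orthogonal projections of $\LL(Q_n)$.
So Bessel's inequality gives $\sigma_n^2 \geq p_1p_2\delta^2$ for every $n$.

It remains to treat the mean. By (\ref{total}),
\[ \Exp[\LL(Q_n)] = \sum_{x \in Q_n} \Exp \sum_{S \subseteq Q_n:\, x \in S}
\frac{h_S}{|S|} . \]
Translation invariance and monotone convergence give
\[ n^{-d}\, \Exp[\LL(Q_n)] \to \mu := \Exp \sum_{S:\, 0 \in S} \frac{h_S}{|S|}. \]
This is finite, because sending all water in one fixed direction is a drainage
network. It is positive, because $h_{\{0\}}$ is the least coordinate of $W_0$,
which is at least $\delta$ with probability at least $p_2$. This completes the
proof of Theorem \ref{clt}. $\square$

\end{document}
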